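# A function subharmonic in one variable and harmonic in the other need not be subharmonic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a function $u(x,y)$ on $\mathbb R^m\times\mathbb R^n$, $m,n\ge2$, that is subharmonic and $C^1$ in $x$ and harmonic in $y$, but is not subharmonic. This answers a question of Wiegerinck and Zeinstra. We also prove that no such function exists if $C^1$ is replaced by $C^{1,\alpha}$ for any $\alpha>0$. This improves the $C^2$ theorem of Kołodziej and Thorbiörnson to the sharp range of Hölder classes.

## 1. Introduction

Let $D\subset\mathbb R^m$ and $G\subset\mathbb R^n$ be domains, $m,n\ge2$. Let $\mathcal S(D\times G)$ be the class of functions $u:D\times G\to\mathbb R$ such that $u(\cdot,y)$ is subharmonic for every $y$ and $u(x,\cdot)$ is harmonic for every $x$. Write $\mu_y=\Delta_xu(\cdot,y)$ for the Riesz measures.

Let $\operatorname{Sing}(u)$ be the closed set of points near which $u$ is not bounded above. By Avanissian's theorem [Av], a separately subharmonic function that is locally bounded above is subharmonic. So $u$ is subharmonic exactly when $\operatorname{Sing}(u)=\varnothing$.

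Separately harmonic functions are harmonic (Lelong [L]), whereas separately subharmonic functions need not be subharmonic (Wiegerinck [W]). Wiegerinck and Zeinstra [WZ] asked about the intermediate case: *is every $u\in\mathcal S(D\times G)$ subharmonic?*

### Previous results

The answer was known to be yes under each of the following hypotheses.

- $u$ has a locally integrable minorant (Arsove [Ar]; see also [CS]).
- Every $u(\cdot,y)$ is real analytic (Imomkulov [I]), or merely $C^2$ (Kołodziej–Thorbiörnson [KT]). Riihentaus [R] replaced $C^2$ by conditions on a generalized Laplacian.
- The projection of $\operatorname{Sing}(u)$ to $D$ lies in a closed set that is polar or, more generally, null for every $\mu_y$ (Kalantar [K2]).

Without extra hypotheses, Cegrell and Sadullaev [CS] showed that $\operatorname{Sing}(u)$ lies locally in a product of two closed nowhere dense sets, and Sadullaev [S] proved a Riesz-type decomposition.

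The question is still treated as open in [K2] (November 2026). An earlier preprint [K1] claimed a positive answer, but its proof treats $\min(u,k)$ as subharmonic, which is false in general.

### New results

**Theorem A.** *For all $m,n\ge2$ there is $u\in\mathcal S(\mathbb R^m\times\mathbb R^n)$ that is not subharmonic, although $u(\cdot,y)\in C^1(\mathbb R^m)$ for every $y$. One can arrange that $\operatorname{Sing}(u)$ has positive Lebesgue measure.*

For $y\in G$, let $M_y\subset D$ be the closed set of points having no neighbourhood on which $u(\cdot,y)$ is $C^{1,\alpha}$ for some $\alpha>0$.

**Theorem B.** *Let $u\in\mathcal S(D\times G)$, and let $Y\subset G$ be dense in some nonempty open set. Suppose that for each $y\in Y$, either $\mu_y(M_y)=0$ or $M_y$ is totally disconnected. Then $u$ is subharmonic.*

*In particular, $u$ is subharmonic if every $u(\cdot,y)$ is locally $C^{1,\alpha}$ for some $\alpha>0$.*

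No uniformity in $y$ is assumed. The Riesz measure of a real-valued subharmonic function does not charge polar sets [AG, §5.1], so polar sets $M_y$ are allowed.

### Method

The proof of Theorem B takes its encircling step and its use of the cross theorem from the treatment of separately holomorphic functions with thin singularities by Jarnicki and Pflug [JP, Lemmas 11 and 12]. They encircle a piece of the singular set in a fibre and split the function into a principal part and a regular part. They continue the principal part separately, and combine this with the cross theorem and a maximal-radius argument.

We regard $u$ as a separately harmonic function with fibre singularities $\operatorname{supp}\mu_y$. The Riesz decomposition, already used for this problem in [KT, S, K2], is analogous to the Hartogs–Laurent splitting. When the singularities cannot be encircled, we continue the principal part by a quantitative Radó theorem (Proposition 3). This proves Theorem B.

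The same proof shows what a counterexample requires: a singular set that cannot be encircled, and functions that are very small on this set but have substantial Riesz mass on it. Lemma 1 provides such functions on a Cantor set of parallel lines. Their Riesz measures are multiples of one fixed measure, with increasing densities. Each term of a series can therefore repair the negative Riesz mass created by the preceding term.

Section 2 proves Theorem A and is logically independent of the rest. Its use of Runge approximation off thin strips is classical.

## 2. The counterexample

It suffices to take $m=n=2$, since one can add variables on which $u$ does not depend. Write $x=(s,t)$ and $y=(\sigma,\tau)$.

### 2.1. Cantor schemes

Let $\ell_0=1$ and $0<\ell_{k+1}\le\ell_k/8$ for $k\geq0$. Put $Z_0=\mathbb Z$ and, for $k\ge1$,
$$Z_k=Z_{k-1}\cup(Z_{k-1}+\ell_k),\qquad J_k=Z_{k-1}+[0,2\ell_k],\qquad R_k=J_k\setminus J_{k+1}.$$
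Distinct points of $Z_k$ are at least $\ell_k$ apart, and $J_{k+1}\subset J_k$. Hence
$$\text{the sets }R_k\text{ are pairwise disjoint, and }\ell_k/2\in R_k. \tag{1}$$

Define $\beta_k(t)=\sin(\pi(t-z)/\ell_k)$ for $t\in[z,z+\ell_k]$, $z\in Z_{k-1}$, and $\beta_k=0$ elsewhere. Put $\lambda_k=\pi/\ell_k$. Then $\beta_k$ is nonnegative, $\lambda_k$-Lipschitz, and zero on $Z_k$. In the sense of distributions,
$$\beta_k''+\lambda_k^2\beta_k=\lambda_k\sum_{z\in Z_k}\delta_z. \tag{2}$$

We use one such sequence $(\ell_k)$ for the variable $x$. For $y$ we use a second sequence $(\tilde\ell_k)$, with associated objects $\tilde Z_k,\tilde J_k,\tilde R_k,\tilde\beta_k$. Lemmas 1 and 2 hold for every choice of the sequences, which will be fixed in §2.4.

### 2.2. The functions of $x$

Let $\rho_k$ be the distribution of $\sum_{j>k}\xi_j\ell_j$, where the $\xi_j$ are independent and uniform on $\{0,1\}$. It is a probability measure on $[0,2\ell_{k+1}]$. It has no atoms, because different digit sequences give different sums. Since $\rho_{k-1}=\frac12(\delta_0+\delta_{\ell_k})*\rho_k$, the measure
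$$\nu=2^{-k}\sum_{z\in Z_k}\delta_z*\rho_k$$
does not depend on $k$. Put
$$a_k(s)=\cosh(\lambda_ks),\qquad g_k=2^{-k}\lambda_k^{-1}\,\beta_k*\rho_k,\qquad w_k(s,t)=a_k(s)g_k(t).$$
Note that $a_{k+1}\ge a_k\ge1$.

**Lemma 1.**

(a) *$w_k\in C^1(\mathbb R^2)$, and $|w_k|$, $|\partial_sw_k|$, $|\partial_tw_k|$ are at most $a_k(s)$.*

(b) *$\Delta w_k=a_k(s)\,ds\,d\nu(t)$.*

(c) *$w_k=0$ if $t\notin J_k$, and $0\le w_k\le\ell_{k+1}a_k(s)$ if $t\notin R_k$.*

(d) *$w_k(s,\ell_k/2)\ge2^{-k}\ell_k/5$.*

*Proof.* By (2), $g_k''+\lambda_k^2g_k=\nu$, which gives (b). Since $\nu$ has no atoms, $g_k'$ is continuous. The bounds in (a) follow from $|g_k|\le1/\lambda_k$, $|g_k'|\le1$ and $|a_k'|\le\lambda_ka_k$.

The support of $g_k$ lies in $Z_{k-1}+[0,\ell_k+2\ell_{k+1}]\subset J_k$. If $t\in J_{k+1}$ and $t'\in\operatorname{supp}\rho_k$, then $t-t'$ is within $2\ell_{k+1}$ of $Z_k$. Thus $\beta_k(t-t')\le2\lambda_k\ell_{k+1}$, and $g_k(t)\le\ell_{k+1}$. This proves (c).

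Finally, $\ell_k/2-\operatorname{supp}\rho_k\subset[\ell_k/4,\ell_k/2]$, where $\beta_k\ge1/\sqrt2$. Since $\pi\sqrt2<5$, (d) follows. ∎

### 2.3. Barriers in $y$

Put
$$Q_k=[-k,k]^2,\qquad X_k=\{\tau\in[-k,k]:\tilde\beta_k(\tau)=0\},\qquad L_k=X_k\times X_k,$$
and
$$\phi_k(\sigma,\tau)=\cosh\Big(\frac{\pi\sigma}{\tilde\ell_k}\Big)\tilde\beta_k(\tau)+\cosh\Big(\frac{\pi\tau}{\tilde\ell_k}\Big)\tilde\beta_k(\sigma)+(|\sigma|-k)^++(|\tau|-k)^+ .$$
These objects depend only on $\tilde\ell_1,\dots,\tilde\ell_k$.

**Lemma 2.**

(a) *$\phi_k$ is continuous and nonnegative, its zero set is $L_k$, and $\phi_k(\sigma,\tilde\ell_k/2)\ge1$.*

(b) *On $L_{k+1}$, the function $\phi_k$ is a uniform limit of harmonic polynomials.*

(c) *If $y\in Q_{k-1}$ and neither coordinate of $y$ lies in $\tilde R_k$, then $\operatorname{dist}(y,L_k)\le4\tilde\ell_{k+1}$.*

*Proof.* Part (a) follows from the definition.

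For (b), $X_{k+1}$ has finitely many components, each a compact interval or a point. No component has a point of $\tilde Z_k$ in its interior, because $\tilde\beta_{k+1}>0$ immediately to the right of each such point. Note also that $\pm k\in\tilde Z_k$. Hence $L_{k+1}$ is a finite disjoint union of closed, possibly degenerate, rectangles, and on each of them $\phi_k$ agrees with the real part of an entire function of $\sigma+i\tau$. The complement of $L_{k+1}$ is connected, so Runge's theorem applies.

For (c), a coordinate outside $\tilde J_k$ belongs to $X_k$. A coordinate in $\tilde J_{k+1}$ is within $2\tilde\ell_{k+1}$ of $\tilde Z_k\cap[-k,k]\subset X_k$. ∎

### 2.4. The induction

Write $A_k=\cosh(k\lambda_k)$, so that $a_k(s)\le A_k$ for $|s|\le k$. Choose any $\ell_1,\tilde\ell_1\in(0,1/8]$, and put $\Phi_0=0$.

At step $k\ge1$ we are given $\ell_j,\tilde\ell_j$ for $j\le k$. We are also given a continuous function $\Phi_{k-1}\ge0$ on $\mathbb R^2$ that is a uniform limit of harmonic polynomials on $L_k$. We make four choices, in this order.

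**(i)** Choose a harmonic polynomial $h_k$ such that $e_k:=h_k-\Phi_{k-1}$ satisfies
$$0<e_k<2^{-k}/A_k\quad\text{on }L_k. \tag{3}$$

**(ii)** Choose $\ell_{k+1}\le\ell_k/8$ so small that
$$\ell_{k+1}A_k\max_{Q_k}|h_k|\le2^{-k}. \tag{4}$$
This determines $A_{k+1}$.

**(iii)** Choose $N_k\ge4^k/\ell_{k+1}$ so large that $e_k+N_k\phi_k\ge0$ on $Q_{k+1}$. This is possible because, by (3), the compact set $Q_{k+1}\cap\{e_k\le0\}$ misses the zero set $L_k$ of $\phi_k$. Put $\Phi_k=\max(N_k\phi_k,-e_k)$. Then
$$\Phi_k\ge0\ \text{ and }\ e_k+\Phi_k\ge0\ \text{ on }\mathbb R^2,\qquad \Phi_k=N_k\phi_k\ \text{ on }Q_{k+1}. \tag{5}$$

**(iv)** Choose $\tilde\ell_{k+1}\le\tilde\ell_k/8$ so small that
$$A_k|e_k(y)|+A_{k+1}\Phi_k(y)\le2^{-k}\quad\text{whenever }\operatorname{dist}(y,L_k)\le4\tilde\ell_{k+1}. \tag{6}$$
This is possible because the left side is continuous and is less than $2^{-k}$ on the compact set $L_k$.

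By (5) and Lemma 2(b), $\Phi_k$ is a uniform limit of harmonic polynomials on $L_{k+1}$. So the induction continues. Define
$$u(x,y)=\sum_{k=1}^\infty w_k(x)\,h_k(y).$$

### 2.5. Proof of Theorem A

**Harmonicity in $y$.** By Lemma 1(c) and (4),
$$|w_k(x)h_k(y)|\le2^{-k}\qquad\text{if }|s|\le k,\ t\notin R_k,\ y\in Q_k. \tag{7}$$
A fixed $t$ lies in at most one $R_k$. So for fixed $x$ the series converges locally uniformly in $y$, and $u(x,\cdot)$ is harmonic.

**Subharmonicity and smoothness in $x$.** Fix $y$. Each coordinate of $y$ lies in at most one $\tilde R_k$. By Lemma 2(c), the estimate in (6) holds at $y$ for all large $k$. Since $h_k=e_k+\Phi_{k-1}$, we get $\sum_kA_k|h_k(y)|<\infty$.

By Lemma 1(a), the series for $u(\cdot,y)$ converges in $C^1$ on compact sets. By Lemma 1(b),
$$\Delta_xu(\cdot,y)=\Big(\sum_{k\ge1}a_k(s)h_k(y)\Big)\,ds\,d\nu(t).$$
The series $\sum a_ke_k$ and $\sum a_{k+1}\Phi_k$ converge absolutely by (6), so we may rearrange:
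$$\sum_{k\ge1}a_kh_k=\sum_{k\ge1}\big(a_ke_k+a_{k+1}\Phi_k\big)=\sum_{k\ge1}\Big(a_k(e_k+\Phi_k)+(a_{k+1}-a_k)\Phi_k\Big).$$
Every term on the right is nonnegative by (5). Hence $u(\cdot,y)$ is subharmonic.

**Unboundedness.** Fix $s,\sigma\in\mathbb R$. The gaps of $X_{k+1}$ have length $\tilde\ell_{k+1}$, so there are $\sigma_k\in X_{k+1}$ with $\sigma_k\to\sigma$. Put
$$x_k=(s,\ell_{k+1}/2),\qquad y_k=(\sigma_k,\tilde\ell_k/2).$$
By (1), $\tilde\ell_k/2\notin\tilde J_{k+1}$, so $y_k\in L_{k+1}$. By (3), (5) and Lemma 2(a),
$$h_{k+1}(y_k)>\Phi_k(y_k)\ge N_k\ge 4^k/\ell_{k+1}.$$
Lemma 1(d) now gives $w_{k+1}(x_k)h_{k+1}(y_k)\ge2^k/10$.

Choose $j_0\ge|s|$ with all $y_k\in Q_{j_0}$. Since $\ell_{k+1}/2\in R_{k+1}$, estimate (7) applies at $(x_k,y_k)$ to every term with index $j\ge j_0$, $j\ne k+1$. The finitely many terms with $j<j_0$ stay bounded. Therefore
$$u(x_k,y_k)\to+\infty,\qquad (x_k,y_k)\to((s,0),(\sigma,0)).$$
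Thus $\operatorname{Sing}(u)\supset\{t=\tau=0\}$, and $u$ is not subharmonic.

**A singular set of positive measure.** Let $K\subset(0,1)$ be compact, nowhere dense and of positive measure. Choose inductively intervals
$$T_j=[p_j,p_j+2c_j],\qquad\tilde T_j=[q_j,q_j+2c_j],\qquad 0<c_j\le1/8,$$
in $(0,1)\setminus K$ with the following properties: the $T_j$ are pairwise disjoint, the $\tilde T_j$ are pairwise disjoint, and every point of $K\times K$ is a cluster point of $(p_j,q_j)$. This is possible because $K$ is nowhere dense and the intervals already chosen are at positive distance from $K$.

Build the function above with $\ell_1=\tilde\ell_1=c_j$. Translate it by $(0,p_j)$ in $x$ and by $(q_j,q_j)$ in $y$, and call the result $u_j$. By Lemma 1(c), $u_j=0$ unless $t\in T_j+\mathbb Z$. By Lemmas 1(a), 2(c) and (6), there is $C_j\geq1$ such that $|u_j|+|\nabla_xu_j|\le C_j$ whenever $|x|,|y|\le j$ and neither coordinate of $y$ lies in $\tilde T_j+\mathbb Z$.

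Put $U=\sum_j2^{-j}C_j^{-1}u_j$. For fixed $x$, at most one term is nonzero. For fixed $y$, the series converges in $C^1$ on compact sets. So $U\in\mathcal S(\mathbb R^2\times\mathbb R^2)$, and $U$ is $C^1$ in $x$.

For $t\in T_j$, the function $U$ is a positive multiple of $u_j$. The translated sequences $(x_k,y_k)$ therefore show that $\operatorname{Sing}(U)\supset\{t=p_j,\ \tau=q_j\}$. Being closed, $\operatorname{Sing}(U)$ contains $\{t\in K,\ \tau\in K\}$, which has positive measure. ∎

**Remark.** Identifying $\mathbb R^2$ with $\mathbb C$ and adding complex variables gives a function on $\mathbb C^p\times\mathbb C^q$ that is plurisubharmonic in the first variable and pluriharmonic in the second, but is not plurisubharmonic.

## 3. A quantitative Radó theorem

Král [Kr] proved that a $C^1$ function harmonic off its zero set is harmonic. We need a version with a power rate. The first step of the proof adapts an idea from viscosity theory, used for Radó-type theorems by Juutinen and Lindqvist [JL]: one can avoid contact points at which the gradient vanishes.

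For a ball $B\subset\mathbb R^m$, let $Pf$ denote the Poisson integral of $f|_{\partial B}$.

**Proposition 3.** *Let $0<\alpha<1$, $\gamma=\alpha^2/7$ and $\varepsilon,A>0$. Suppose that $\|f\|_{C^{1,\alpha}(\bar B)}\le A$ and that $f$ is harmonic in $\{x\in B:|f(x)|>\varepsilon\}$. Then*
$$\max_{\bar B}|f-Pf|\le C(B,\alpha)\,\varepsilon^\gamma A^{1-\gamma}.$$

*Proof.* After scaling, $B$ is the unit ball, and $|f|$, $|\nabla f|$ and the $\alpha$-Hölder constant of $\nabla f$ are at most $1$. We may assume $\varepsilon\le1$. Put $H=Pf$. With $\omega_x$ denoting harmonic measure,
$$|f(x)-H(x)|\le\Big(\int|x-\zeta|^2\,d\omega_x(\zeta)\Big)^{1/2}=(1-|x|^2)^{1/2}. \tag{8}$$
By symmetry it suffices to bound $8d:=\max(f-H)$, assuming $d>0$. By (8), $d\le1/8$. Write $\mathcal M(g;x,r)$ for the mean of $g$ over $\partial B(x,r)$.

*Step 1: a contact point where the gradient is not small.* Put
$$\eta=d^2,\qquad K=\{|x|\le1-\eta\},\qquad\psi=H-d|x|^2.$$
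Then $\mathcal M(\psi;x,r)=\psi(x)-dr^2$. For $|h|\le\eta$ define
$$\Lambda(h)=\max_{x\in K}\big(f(x+h)-\psi(x)\big).$$
By (8), $f-H$ attains its maximum in $K$, so $\Lambda(h)\ge8d-\eta\ge7d$. If $x\in K$ and $|x|\ge1-2\eta$, then (8) gives $f(x+h)-\psi(x)\le\eta+2d+d\le4d$. Thus every maximizer $x$ satisfies $|x|<1-2\eta$, and $\bar B(x,\eta)\subset K$.

Let $x_0$ be a maximizer for $h=0$. There is a unit vector $e$ with $\psi(x_0-\eta e)\le\psi(x_0)-d\eta^2$. Hence
$$\Lambda(\eta e)\ge f(x_0)-\psi(x_0-\eta e)\ge\Lambda(0)+d\eta^2.$$
The Lipschitz function $t\mapsto\Lambda(te)$ therefore has derivative at least $d\eta=d^3$ at some $t_1\in(0,\eta)$.

Let $x_1$ be a maximizer for $h=t_1e$, and put $a=x_1+t_1e$. Then $|a|<1-\eta$. The function $\Lambda(te)-f(x_1+te)+\psi(x_1)$ is nonnegative and vanishes at $t_1$, so $\partial_ef(a)\ge d^3$. Averaging the inequality $f(a+z)-f(a)\le\psi(x_1+z)-\psi(x_1)$ gives
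$$\mathcal M(f;a,r)\le f(a)-dr^2\qquad(0<r\le\eta). \tag{9}$$

*Step 2: an approximate mean value property at $a$.* If $\varepsilon\ge\eta/2$, then $d\le(2\varepsilon)^{1/2}$ and we are done. Otherwise, let $f_\varepsilon$ be a standard mollification of $f$ at scale $\varepsilon$. It is defined on $B(a,\eta/2)$ and satisfies
$$|f_\varepsilon-f|\le\varepsilon,\qquad|\Delta f_\varepsilon|\le C\varepsilon^{\alpha-1},\qquad\Delta f_\varepsilon=0\ \text{ where }|f|>2\varepsilon.$$

Put $r_0=(d^3/2)^{1/\alpha}$, so that $r_0\le d^3<\eta/2$. On $B(a,r_0)$ we have $\partial_ef\ge d^3/2$. So each line parallel to $e$ meets $B(a,r_0)\cap\{|f|\le2\varepsilon\}$ in a set of length at most $8\varepsilon/d^3$. For $r\le r_0$ it follows that
$$\Big|\frac{\partial}{\partial r}\mathcal M(f_\varepsilon;a,r)\Big|\le Cr^{1-m}\int_{B(a,r)}|\Delta f_\varepsilon|\le C\varepsilon^\alpha d^{-3}.$$
Integrating over $(0,r_0)$ and using (9), we obtain $dr_0^2\le C\varepsilon^\alpha+2\varepsilon$. Thus $d^{1+6/\alpha}\le C\varepsilon^\alpha$, which gives $d\le C\varepsilon^{\alpha^2/7}$. ∎

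## 4. Proof of Theorem B

### 4.1. Four standard lemmas

We use the following consequence of the cross theorem of Siciak, Zahariuta, Nguyen Thanh Van–Zeriahi and Alehyane–Zeriahi (see [JP, Theorem 3]). If $E_j$ is a locally pluriregular subset of a pseudoconvex domain $\Omega_j$, $j=1,2$, then every separately holomorphic function on $(E_1\times\Omega_2)\cup(\Omega_1\times E_2)$ extends holomorphically to a neighbourhood of this set.

**Lemma 4.** *Let $B\subset\mathbb R^m$ and $V\subset B'\subset\mathbb R^n$ be balls. Suppose that $H:B\times B'\to\mathbb R$ is harmonic in $y$ for each $x\in B$, and harmonic in $x$ for each $y\in V$. Then $H$ is continuous.*

*Proof.* Every harmonic function on $B$ extends holomorphically to the Lie ball $\hat B\subset\mathbb C^m$, a convex domain containing $B$. The same holds for $B'$. So $H$ defines a separately holomorphic function on $(B\times\hat B')\cup(\hat B\times V)$. Real balls are locally pluriregular, and the cross theorem applies. ∎

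**Lemma 5.** *Let $u\in\mathcal S(D\times G)$.*

(a) *If $K\subset D$ is compact, every nonempty open subset of $G$ contains a ball $V$ such that $u$ is bounded above on $K\times V$.*

(b) *If $E\subset D$ is nonempty and locally closed, and $L\subset G$ is compact, there is a ball $B$ centred in $E$ such that $u$ is bounded on $(E\cap B)\times L$.*

*Proof.* For (a), apply Baire's theorem to the finite lower semicontinuous function $y\mapsto\max_Ku(\cdot,y)$.

For (b), choose a domain $G_1$ with $L\subset G_1\Subset G$, and a point $y_1\in G_1$. The function $x\mapsto\min_{\bar G_1}u(x,\cdot)$ is finite and upper semicontinuous. Baire's theorem on $E$ gives a constant $N$ and a ball $B\Subset D$, centred in $E$, with $u\ge-N$ on $(E\cap B)\times G_1$. Harnack's inequality gives $u(x,y)+N\le C(u(x,y_1)+N)$ on $(E\cap B)\times L$, and $u(\cdot,y_1)$ is bounded above on $B$. ∎

**Lemma 6.** *Let $O\subset\mathbb R^m$ be open, $W\subset\mathbb R^n$ a domain, and $y_0\in W$. Let $u\in\mathcal S(O\times W)$ be locally bounded above. Then $\mu_y\le C_L\,\mu_{y_0}$ for $y$ in any compact set $L\subset W$. Moreover, $y\mapsto\int f\,d\mu_y$ is harmonic for every Borel function $f\in L^1(\mu_{y_0})$.*

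*Proof.* Let $\chi\in C_c^\infty(O)$. Harnack's inequality for $N-u(x,\cdot)$, with $N$ a local upper bound, gives $|u(x,y)|\le C(1+|u(x,y_0)|)$ on $\operatorname{supp}\chi\times L$. By dominated convergence and Fubini's theorem,
$$y\mapsto\int\chi\,d\mu_y=\int u(x,y)\Delta\chi(x)\,dx$$
is continuous and has the mean value property. So it is harmonic. For $\chi\ge0$ it is nonnegative, and Harnack's inequality gives the first claim. The second follows by approximating $f$ in $L^1(\mu_{y_0})$ by test functions. ∎

Let $\Gamma$ be the usual fundamental solution, with $\Delta\Gamma=\delta_0$ and $\Gamma\le0$ on the unit ball. For $0<\alpha<1$ and a positive measure $\nu$, consider the condition
$$\nu(B(x,r))\le A\,r^{m-1+\alpha}\qquad(x\in\mathbb R^m,\ r>0). \tag{10}$$

**Lemma 7.** *Let $B$ be a ball of diameter less than $1$.*

(a) *If $w$ is subharmonic and $C^{1,\alpha}$ near $\bar B$, then $(\Delta w)|_B$ satisfies (10) for some $A$.*

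(b) *If a positive measure $\nu$ on $B$ satisfies (10), then $\|\Gamma*\nu\|_{C^{1,\alpha}(\bar B)}\le C(m,\alpha)A$.*

*Proof.* For (a), only small balls meeting $B$ matter. Take a nonnegative cutoff $\chi$ equal to $1$ on $B(x,r)$, supported in $B(x,2r)$, with $|\nabla\chi|\le C/r$. Then
$$\int\chi\,\Delta w=-\int\nabla\chi\cdot(\nabla w-\nabla w(x))\le Cr^{m-1+\alpha}.$$

For (b), summation over dyadic annuli shows that $\Gamma*\nu$ is continuous and bounded by $CA$ on $\bar B$. On $0<|x|<1$ write $\nabla\Gamma=\sum_{j\ge0}K_j$, where $K_j$ is smooth, is supported in $|x|\le2^{1-j}$, and satisfies $|K_j|\le C2^{j(m-1)}$ and $|\nabla K_j|\le C2^{jm}$. Then
$$|K_j*\nu|\le CA2^{-j\alpha},\qquad|\nabla K_j*\nu|\le CA2^{j(1-\alpha)}.$$
The first bound controls the gradient of $\Gamma*\nu$. Splitting the sum where $2^{-j}\approx|x-x'|$ gives its Hölder estimate. ∎

### 4.2. The proof

Fix a ball $D'\Subset D$ and a domain $G'\Subset G$ meeting the interior of $\overline Y$. Such products cover $D\times G$. By Avanissian's theorem it suffices to show that $u$ is locally bounded above on $D'\times G'$.

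By Lemma 5(a), there is a ball $V\subset G'\cap\overline Y$ such that $u$ is bounded above on $D'\times V$. Pick $y_0\in V\cap Y$.

Let $D'\setminus F$ be the largest open subset of $D'$ such that $u$ is locally bounded above on $(D'\setminus F)\times G'$. Suppose, for a contradiction, that $F\ne\varnothing$.

**Step 1: $F$ cannot be encircled.** Suppose that $F$ is totally disconnected. It is locally compact, so it has a nonempty compact relatively open subset. A small neighbourhood $O\Subset D'$ of this subset satisfies $\partial O\cap F=\varnothing$.

For each compact $L\subset G'$, the function $u$ is bounded above on $\partial O\times L$. By the maximum principle it is bounded above on $O\times L$. This contradicts $O\cap F\neq\varnothing$. So $F$ is not totally disconnected.

By the hypothesis on $y_0$, either $F\not\subset M_{y_0}$ or $\mu_{y_0}(F)=0$. Apply Lemma 5(b) with $L=\overline{G'}$, taking $E=F\setminus M_{y_0}$ in the first case and $E=F$ in the second. In the first case, shrink the resulting ball and use Lemma 7(a). In both cases we obtain a ball $B\Subset D'$ of diameter less than $1$, centred in $F$, and an exponent $\alpha\in(0,1)$ such that
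$$u\text{ is bounded on }(F\cap B)\times G',\qquad\mu_{y_0}|_{F\cap B}\text{ satisfies (10)}. \tag{11}$$

**Step 2: removing the Riesz mass off $F$.** On $B\times G'$ put
$$p(x,y)=\int_{B\setminus F}\Gamma(x-\xi)\,d\mu_y(\xi),\qquad v=u-p,\qquad\nu_y=\mu_y|_{F\cap B}.$$
The Riesz decomposition and the finiteness of $u$ give $-\infty<p\le0$. They also show that $v(\cdot,y)$ is the sum of $\Gamma*\nu_y$ and a harmonic function on $B$. By Lemma 6 on $(D'\setminus F)\times G'$, each $p(x,\cdot)$ is harmonic. Hence
$$v\in\mathcal S(B\times G'),\qquad u\le v,\qquad\Delta_xv(\cdot,y)=\nu_y.$$

By (11) and Lemma 7(b), $v(\cdot,y_0)$ is continuous. Since $v\ge u$, the function $v$ is bounded below on $(F\cap B)\times G'$. Harnack's inequality gives
$$v\text{ is bounded on }(F\cap B_1)\times L\quad\text{for all balls }B_1\Subset B\text{ and compact }L\subset G'. \tag{12}$$

Next, $\|p(\cdot,y)\|_{L^1(B)}\le C\mu_y(B\setminus F)$, which is locally bounded in $y$ by Lemma 6. Since $u$ is bounded above on $B\times V$, the sub-mean value inequality in $x$ shows that $v$ is locally bounded above there.

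Take the largest open subset of $G'$ whose product with $B$ is a set on which $v$ is locally bounded above. Let $W$ be its component containing $V$. We claim that
$$\sup_{y\in L}\|v(\cdot,y)\|_{C^{1,\alpha}(\bar B_1)}<\infty\quad\text{for all balls }B_1\Subset B\text{ and compact }L\subset W. \tag{13}$$

Indeed, Lemma 6 applied to $v$ gives $\nu_y\le C_L\nu_{y_0}$. By Lemma 7(b), the potentials $\Gamma*\nu_y$, $y\in L$, are bounded in $C^{1,\alpha}(\bar B)$. Choose a ball $B_2$ with $B_1\Subset B_2\Subset B$. As in Lemma 6, $|v(x,y)|\le C(1+|v(x,y_0)|)$ on $B_2\times L$. So the harmonic functions $v(\cdot,y)-\Gamma*\nu_y$ are uniformly bounded on $B_2$, and interior estimates give (13).

**Step 3: continuing the principal part.** Let $b\in W$ and $B(b,R)\Subset G'$. Let $r_*\le R$ be the largest radius with $B(b,r_*)\subset W$. We show that $r_*=R$.

Suppose not. With $\gamma=\alpha^2/7$, choose $r<r_*$ such that
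$$r_1:=r^{1-\gamma}R^\gamma>r_*.$$
Fix a ball $B_1\Subset B$, and let $P$ be the Poisson integral for $B_1$, acting in $x$. Expand in spherical harmonics:
$$v(x,b+\rho\theta)=\sum_{k\ge0}\rho^kv_k(x,\theta),\qquad|\theta|=1.$$
For every $\rho\in(0,R]$,
$$v_k(x,\theta)=\rho^{-k}\int_{|\zeta|=1}\mathcal Z_k(\theta,\zeta)\,v(x,b+\rho\zeta)\,d\zeta,$$
where the zonal harmonics satisfy $|\mathcal Z_k|\le C(k+1)^n$.

Taking $\rho=r$ and using (13), we see that $v_k(\cdot,\theta)$ is harmonic in $B_1\setminus F$ and that
$$\|v_k(\cdot,\theta)\|_{C^{1,\alpha}(\bar B_1)}\le C(k+1)^nr^{-k}.$$
Taking $\rho=R$ and using (12), we get
$$|v_k(\cdot,\theta)|\le C(k+1)^nR^{-k}\quad\text{on }F\cap B_1.$$
Thus $v_k(\cdot,\theta)$ is harmonic wherever its modulus exceeds this last bound. Proposition 3 yields
$$|v_k-Pv_k|\le C(k+1)^nr_1^{-k}\quad\text{on }\bar B_1,\text{ uniformly in }\theta.$$

Consequently the series
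$$q(x,b+\rho\theta)=\sum_{k\ge0}\rho^k(v_k-Pv_k)(x,\theta)$$
defines a locally bounded function on $B_1\times B(b,r_1)$. It is harmonic in $y$, since each term is a homogeneous harmonic polynomial in $y-b$.

**Step 4: the regular part.** For $\rho<r$ we have $v-q=\sum_k\rho^kPv_k$, with uniform convergence in $x\in\bar B_1$. So $v-q$ is harmonic in $x$ for $y\in B(b,r)$. For every $x\in B_1$ it is harmonic in $y\in B(b,r_1)$. By Lemma 4, it is continuous on $B_1\times B(b,r_1)$.

Hence $v$ is locally bounded on $B_1\times B(b,r_1)$. The radius $r_1$ does not depend on $B_1$, so $B(b,r_1)\subset W$. As $r_*<r_1<R$, this contradicts the choice of $r_*$.

Thus $W$ contains every ball $B(b,R)\Subset G'$ with centre in $W$. So $W$ is closed in $G'$, and $W=G'$. Since $u\le v$, the function $u$ is locally bounded above on $B\times G'$. This contradicts $B\cap F\ne\varnothing$ and proves Theorem B. ∎
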